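# A short proof of the Sobolev error estimates for Gaussian cardinal interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hangelbroek, Madych, Narcowich and Ward proved that interpolation on $h\mathbb Z^n$ by translates of a fixed Gaussian approximates functions in $W_p^k$ to order $h^k$, with an extra factor $(1+|\log h|)^n$ when $p=1,\infty$. We give a short proof of the whole theorem. On each coset of the grid, the interpolant agrees with a convolution. Convolutions commute with derivatives, so Sobolev's inequality reduces the theorem to two one-dimensional estimates, which we prove directly. We also show that the power of the logarithm is sharp.

## 1. Introduction

### Setting

Write $\hat g(\xi)=\int g(x)e^{-ix\xi}\,dx$. For $h>0$, define functions $\Theta$, $m$ and $L$ on $\mathbb R$ by

$$
\Theta(\xi)=\sum_{l\in\mathbb Z}e^{-(\xi-2\pi l)^2/(4h^2)},\qquad
m(\xi)=\hat L(\xi)=\frac{e^{-\xi^2/(4h^2)}}{\Theta(\xi)} .
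$$

The function $\Theta$ is positive, even, smooth and $2\pi$-periodic. Hence $m$ and $L$ are real, even Schwartz functions, and

$$
m>0,\qquad \sum_{l\in\mathbb Z}m(\xi-2\pi l)=1. \tag{1}
$$

By (1), $L(j)=\delta_{j0}$ for $j\in\mathbb Z$. Expanding $1/\Theta$ in a Fourier series gives $L(x/h)=\sum_j c_je^{-(x-hj)^2}$ with $c\in\ell_1$. The Gaussian cardinal interpolant on $h\mathbb Z^n$, as in [6], is therefore

$$
I_hf(x)=\sum_{j\in\mathbb Z^n}f(hj)\,K(x/h-j),\qquad K(x)=L(x_1)\cdots L(x_n).
$$

Let $1\le p\le\infty$. Call an integer $k$ *admissible* if $k>n/p$, or if $p=1$ and $k=n$. Put

$$
|f|_{k,p}=\max_{|\alpha|=k}\|D^\alpha f\|_p,\qquad \|f\|_{k,p}=\|f\|_p+|f|_{k,p},
$$

$$
\varepsilon=e^{-1/h^2},\qquad
\Lambda=\begin{cases}1,&1<p<\infty,\\ 1+\log^+(1/h),&p=1,\infty.\end{cases}
$$

The positive constants $C$ and $c$ depend only on $n,k,p$.

**Theorem.** *Let $1\le p\le\infty$ and let $k$ be admissible. For all $h>0$ and $f\in W_p^k(\mathbb R^n)$,*

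$$
\|f-I_hf\|_p\le C\bigl(\Lambda^nh^k|f|_{k,p}+\varepsilon\|f\|_p\bigr). \tag{2}
$$

*In particular, since $\varepsilon\le Ch^k$,*

$$
\|f-I_hf\|_p\le
\begin{cases}
Ch^k\|f\|_{k,p},&1<p<\infty,\\
C(1+|\log h|)^n\,h^k\|f\|_{k,p},&p=1,\infty.
\end{cases} \tag{3}
$$

### Previous work

Estimate (3) is the main theorem of Hangelbroek, Madych, Narcowich and Ward [6, Theorem 2.1]. Their proof has four parts:

1. They construct a band-limited interpolant of $f$ and estimate its error and its derivatives.
2. They apply the Madych–Potter inequality [8] for functions with many zeros.
3. They bound the multiplier norm of $m$. This uses pointwise estimates for $m''$, the Hardy–Littlewood maximal function and the maximal Hilbert transform.
4. They prove that $I_h$ is stable in $W_p^k$ on band-limited functions. This is the longest part. The band extends past $\pi/h$, so the aliased frequencies are split into three classes in each coordinate, with further cutoffs at the edge of the band.

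I know of no simpler proof of the full theorem in the literature. Hamm [4], for nonuniform nodes and $p=2$, and Hamm and Ledford [5], for multiquadrics, also go through a band-limited interpolant, Sobolev stability and [8]. Bejancu [2] treats Matérn kernels in $L_\infty$ by combining a bound on Lebesgue constants with a known approximation theorem. Kolomoitsev's general theory of sampling operators [7] takes stability and an error bound on band-limited functions as hypotheses. Lebesgue constants and $\ell_p\to L_p$ stability for Gaussian cardinal interpolation were studied by Riemenschneider and Sivakumar [10, 11].

### What is new

The main contribution is the proof in Sections 2 and 3.

- Parts 1, 2 and 4 are not needed. We fix the position of $x$ relative to the grid and apply Sobolev's inequality to the resulting convolution. The interpolant is never differentiated. Aliasing is estimated for just one fixed function of one variable, whose spectrum is far from the edge of the band.
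- Part 3 is replaced by a short argument without maximal functions. Log-concavity and (1) give $\|m''\|_1\le2\pi/h^2$ with no pointwise estimate of $m''$.

The proof covers $p=1$, $k=n$ and all $h>0$. These cases are in the statement of [6], although its intermediate results assume $k>n/p$ and, in places, $h\le1$. The refinement (2) is a by-product. Section 4, which is not needed for the theorem, shows that the logarithmic factor in (3) cannot be improved.

### Results used

Besides basic real and Fourier analysis, we use two classical facts. No result about Gaussian interpolation is quoted.

**(S) Sobolev's inequality** [1, Chapters 4 and 5]. If $k$ is admissible, each $v\in W_p^k(\mathbb R^n)$ has a bounded continuous representative, which we always use. On every unit cube $B$,

$$
\sup_B|v|\le C\Bigl(\|v\|_{L_p(B)}+\sum_{|\alpha|=k}\|D^\alpha v\|_{L_p(B)}\Bigr).
$$

Taking $\ell_p$ norms over a tiling by cubes gives

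$$
\|(v(t+r))_{r\in\mathbb Z^n}\|_{\ell_p}\le C\|v\|_{k,p}\qquad(t\in\mathbb R^n).
$$

**(R) M. Riesz's inequality** [12]. For $1<p<\infty$, convolution with the sequence $(1/j)_{j\ne0}$ is bounded on $\ell_p(\mathbb Z)$.

## 2. Reduction to one dimension

Fix a Schwartz function $\phi$ on $\mathbb R$ such that $\hat\phi$ is supported in $[-1,1]$ and equals $1$ near $0$. For $|t|\le\frac12$, define the finite measure

$$
\mu_t=\sum_{j\in\mathbb Z}L(t+j)\,\delta_{t+j}.
$$

**Lemma.** *For all $h>0$ and $|t|\le\frac12$:*

(a) $\|\mu_t*v\|_p\le C\Lambda\|v\|_p$ *for all $v\in L_p(\mathbb R)$;*

(b) $\|\phi-\mu_t*\phi\|_1\le C\varepsilon$.

We first deduce the theorem. Put $u(x)=f(hx)$ and

$$
Tu(x)=\sum_{j\in\mathbb Z^n}u(j)K(x-j)=I_hf(hx).
$$

By a change of variables, (2) is equivalent to

$$
\|u-Tu\|_p\le C\bigl(\Lambda^n|u|_{k,p}+\varepsilon\|u\|_p\bigr). \tag{4}
$$

**Step 1: fix the coset.** For $t\in Q=[-\frac12,\frac12)^n$, put

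$$
\mu=\mu_{t_1}\otimes\dots\otimes\mu_{t_n}=\sum_{j\in\mathbb Z^n}K(t+j)\,\delta_{t+j},
\qquad E_t=u-\mu*u .
$$

Since $\mu$ is a finite measure, $E_t$ is continuous and lies in $W_p^k$. For $r\in\mathbb Z^n$,

$$
(\mu*u)(t+r)=\sum_jK(t+j)\,u(r-j)=Tu(t+r).
$$

Thus $u-Tu=E_t$ on the coset $t+\mathbb Z^n$. These cosets partition $\mathbb R^n$, and $Q$ has measure one. Hence, by (S),

$$
\|u-Tu\|_p\le\sup_{t\in Q}\|(E_t(t+r))_{r}\|_{\ell_p}
\le C\sup_{t\in Q}\bigl(|E_t|_{k,p}+\|E_t\|_p\bigr). \tag{5}
$$

From now on $t$ is fixed.

**Step 2: the derivatives of $E_t$.** Applying (a) in each variable gives

$$
\|v-\mu*v\|_p\le C\Lambda^n\|v\|_p\qquad(v\in L_p(\mathbb R^n)). \tag{6}
$$

Convolution commutes with differentiation, so taking $v=D^\alpha u$ yields

$$
|E_t|_{k,p}\le C\Lambda^n|u|_{k,p}. \tag{7}
$$

**Step 3: the size of $E_t$.** Let $\Phi(x)=\phi(x_1)\cdots\phi(x_n)$ and $v=u-\Phi*u$. Then

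$$
E_t=(v-\mu*v)+(\Phi-\mu*\Phi)*u. \tag{8}
$$

Taylor's formula with integral remainder gives

$$
\Bigl\|u(\cdot-y)-\sum_{|\alpha|<k}\frac{(-y)^\alpha}{\alpha!}D^\alpha u\Bigr\|_p\le C|y|^k|u|_{k,p}.
$$

Since $\hat\Phi=1$ near $0$, the integral of $\Phi$ is one and its other moments vanish. Integrating the Taylor remainder against $\Phi(y)$ therefore gives $\|v\|_p\le C|u|_{k,p}$.

Next, $\mu*\Phi$ is the tensor product of the functions $\mu_{t_i}*\phi$. By (b), each of them is within $C\varepsilon$ of $\phi$ in $L_1$. Expanding the product and using $\varepsilon\le1$, we get $\|\Phi-\mu*\Phi\|_1\le C\varepsilon$.

Now (6), (8) and Young's inequality give

$$
\|E_t\|_p\le C\bigl(\Lambda^n|u|_{k,p}+\varepsilon\|u\|_p\bigr).
$$

Together with (5) and (7), this proves (4). ∎

## 3. Proof of the lemma

Put $w_l(\xi)=e^{\pi l(\xi-\pi l)/h^2}$. The definition of $m$ gives

$$
m(\xi-2\pi l)=m(\xi)\,w_l(\xi),\qquad \frac1m=\sum_{l\in\mathbb Z}w_l . \tag{9}
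$$

### Three integrals

We claim that

$$
\|m\|_1=2\pi,\qquad \|m'\|_1\le2,\qquad \|m''\|_1\le2\pi/h^2. \tag{10}
$$

The first statement follows from (1). For the others, write $m=e^{-V}$, where

$$
V=\log\sum_lw_l=\frac{\xi^2}{4h^2}+\log\Theta .
$$

By Cauchy–Schwarz, $(\sum w_l')^2\le(\sum w_l)(\sum w_l'')$, so $V''\ge0$. Since $V$ is even, $m$ decreases on $[0,\infty)$. Hence $\|m'\|_1=2m(0)\le2$.

The second expression for $V$ shows that $V''$ is $2\pi$-periodic with mean $1/(2h^2)$. So (1) gives

$$
\int_{\mathbb R}mV''=\int_0^{2\pi}V''=\frac{\pi}{h^2}.
$$

Now $m''=m(V')^2-mV''$ is a difference of two nonnegative functions. They have the same integral, because $\int m''=0$. This proves (10).

Since $2\pi|x^rL(x)|\le\|m^{(r)}\|_1$ for $r=0,1,2$, we obtain

$$
|L(x)|\le\min\Bigl(1,\ \frac1{\pi|x|},\ \frac1{h^2x^2}\Bigr). \tag{11}
$$

### Part (a) for $p=1,\infty$

It suffices to bound the total variation of $\mu_t$. Let $N=\lceil h^{-2}\rceil$. By (11) and $|t+j|\ge|j|/2$,

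$$
\sum_j|L(t+j)|\le1+2\sum_{j=1}^N\frac1j+\frac8{h^2}\sum_{j>N}\frac1{j^2}
\le11+2\log N\le C\Lambda .
$$

### Part (a) for $1<p<\infty$

For $j\ne0$, integration by parts gives

$$
L(t+j)=\frac i{2\pi}\int_{\mathbb R}m'(\xi)\,\frac{e^{i(t+j)\xi}}{t+j}\,d\xi. \tag{12}
$$

We have $\bigl|\frac1{t+j}-\frac1j\bigr|\le j^{-2}$. So by (R), convolution with $(1/(t+j))_{j\neq0}$ is bounded on $\ell_p$, uniformly in $t$. Multiplying this kernel by $e^{i(t+j)\xi}$ does not change the operator norm, since it amounts to multiplying the input and output by unimodular sequences.

Apply Minkowski's inequality to (12), using $\|m'\|_1\le2$, and use $|L(t)|\le1$ for the term $j=0$. It follows that convolution with $(L(t+j))_{j\in\mathbb Z}$ has norm at most $C$ on $\ell_p$. In particular, for almost every $s$,

$$
\sum_{r\in\mathbb Z}|(\mu_t*v)(s+t+r)|^p
=\sum_{r}\Bigl|\sum_jL(t+j)\,v(s+r-j)\Bigr|^p
\le C\sum_r|v(s+r)|^p .
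$$

Integrating over $0\le s<1$ proves (a).

### Part (b)

If $h\ge1$, then $\Lambda=1$ and $\varepsilon\ge e^{-1}$, so (b) follows from (a) with $p=1$.

Let $h\le1$. Poisson summation gives $\hat\mu_t(\xi)=\sum_le^{-2\pi ilt}\,m(\xi-2\pi l)$. By (9), the function $g=\phi-\mu_t*\phi$ therefore satisfies

$$
\hat g=\hat\phi\,m\sum_{l\ne0}(1-e^{-2\pi ilt})\,w_l . \tag{13}
$$

On $[-1,1]$, which contains the support of $\hat\phi$, we have

$$
|w_l|+|w_l'|=\Bigl(1+\frac{\pi|l|}{h^2}\Bigr)w_l
\le e^{(2\pi|l|-\pi^2l^2)/h^2}\le e^{-l^2/h^2}.
$$

The sum of these bounds over $l\ne0$ is at most $3\varepsilon$. On the same interval, $m\le1$ and $|m'|=m^2|\sum_lw_l'|\le3$. Hence (13) gives $\|\hat g\|_2+\|\hat g'\|_2\le C\varepsilon$. By Cauchy–Schwarz and Plancherel,

$$
\|g\|_1\le\sqrt\pi\,\bigl\|(1+x^2)^{1/2}g\bigr\|_2\le\|\hat g\|_2+\|\hat g'\|_2\le C\varepsilon .
$$

This completes the proof of the lemma and of the theorem. ∎

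**Sources of the ideas.** Part (a) is a form of the stability estimates of [10, 11], reproved here. The bound $\|m'\|_1\le2$, the splitting that produces the logarithm, and the use of (12) to compare with a Hilbert transform follow [6, Section 4]. That paper credits the last idea to Marsden, Richards and Riemenschneider [9]. Decomposing into cosets is the polyphase decomposition of signal processing, and passing between convolutions on $\mathbb Z$ and on $\mathbb R$ is an elementary case of transference [3]. The bound on $u-\Phi*u$ is the usual Jackson estimate. The identity $\int m(V')^2=\int mV''$ is the standard one for Fisher information, and the last display is a form of the Carlson–Beurling inequality.

## 4. Complement: the logarithmic factor is sharp

**Proposition.** *Let $p\in\{1,\infty\}$ and let $k$ be admissible. For every sufficiently small $h$ there is a nonzero $f\in W_p^k(\mathbb R^n)$ with*

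$$
\|f-I_hf\|_p\ge c\,|\log h|^n\,h^k\|f\|_{k,p}.
$$

*Proof.* We first bound $\|L\|_1$ from below (compare the Lebesgue constant estimates in [10]). Let $h\le1$ and $h^2\le s\le1$. By (9) and the evenness and monotonicity of $m$,

$$
m(\pi+s)=e^{-\pi s/h^2}m(\pi-s),\qquad
m(\pi-s)\ge m(\pi)=\Bigl(\sum_le^{-\pi^2l(l-1)/h^2}\Bigr)^{-1}\ge\frac13 .
$$

Thus $m(\pi-s)-m(\pi+s)\ge\frac14$. Since the sine integral is bounded,

$$
\frac{|\log h|}2\le\int_{h^2}^1\frac{m(\pi-s)-m(\pi+s)}s\,ds
=2i\int_{\mathbb R}L(x)e^{-i\pi x}\int_{h^2}^1\frac{\sin sx}{s}\,ds\,dx
\le C\|L\|_1 .
$$

Hence $\|K\|_1=\|L\|_1^n\ge c|\log h|^n$.

Fix $b\in C_c^\infty((-\frac12,\frac12)^n)$ with $b(0)=1$. If $p=1$, take $u=b$, so that $Tu=K$.

If $p=\infty$, note that $\int_Q\sum_j|K(t-j)|\,dt=\|K\|_1$. Choose $t$ with $\sum_j|K(t-j)|\ge\|K\|_1$, and take

$$
u=\sum_j\operatorname{sgn}(K(t-j))\,b(\cdot-j).
$$

Then $Tu$ is continuous and $Tu(t)\ge\|K\|_1$.

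In both cases $\|u\|_{k,p}\le C$ and $\|u-Tu\|_p\ge c|\log h|^n-C$. The function $f=u(\cdot/h)$ satisfies

$$
\|f-I_hf\|_p=h^{n/p}\|u-Tu\|_p,\qquad h^k\|f\|_{k,p}\le h^{n/p}\|u\|_{k,p}.
$$

This proves the proposition. ∎
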